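\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\def\cH{{\cal H}}
\def\cS{{\cal S}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cB{{\cal B}}
\def\e{\varepsilon}
\def\Ex{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\whp}{{\bf whp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}

\begin{document}
\title{Randomly Generated Intersecting Hypergraphs\\ up to and beyond $r=n^{1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Build a maximal intersecting hypergraph $\cH\subseteq\binom{[n]}{r}$ by adding random edges one at a time. Bohman, Frieze, Martin, Ruszink\'o and Smyth described $\cH$ for $n^{1/3}\ll r\ll n^{5/12}$. We extend the description to $r\leq (1-\gamma)(n\log\log n)^{1/2}$, for any fixed $\gamma>0$. With high probability one vertex lies in every edge outside a family $\cS$ of $o(r)$ edges chosen at the start. We determine the limit law of $|\cS|$ throughout this range. It changes at each of the infinitely many thresholds $r=n^{1/2-1/(d(d+1))}$, $d\geq3$, of which $n^{5/12}$ is the first. For $r\geq n^{1/2-o(1)}$ we show that $|\cS|$ is concentrated, and find the asymptotic values of $|\cS|$ and $\log\brac{\binom{n-1}{r-1}/|\cH|}$.
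\end{abstract}

\section{Introduction}
A simple way to generate a random structure that obeys a constraint is to add random elements for as long as the constraint permits. The outcome is maximal, and one would like to know how closely it resembles an extremal example. Here the constraint is that a hypergraph be intersecting.

An {\bf $r$-uniform hypergraph} on $[n]$ is a family of $r$-subsets of $[n]$, its {\bf edges}. It is {\bf intersecting} if no two edges are disjoint, and {\bf simple} if no two edges share two vertices. The {\bf degree} of a vertex counts the edges through it. By the Erd\H{o}s-Ko-Rado theorem \cite{EKR}, for $r<n/2$ the largest intersecting hypergraphs are the {\bf stars}, which consist of all $\binom{n-1}{r-1}$ edges through one vertex. Bohman, Cooper, Frieze, Martin and Ruszink\'o \cite{BCFMR} introduced the following process.

\medskip\noindent
{\sc random intersecting process}\\
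Start with no edges. Given $\cH_t=\{E_1,\ldots,E_t\}$, let $E_{t+1}$ be uniform among the unused $r$-sets that meet all of $E_1,\ldots,E_t$. When there is no such set, stop and output $\cH=\cH_t$.
\medskip

Let $v$ be a vertex of maximum degree in $\cH$ (the least one, in case of a tie) and let $\cS$ be the set of edges avoiding $v$. Since $\cH$ is maximal,
\begin{equation}\label{struct}
\cH=\cS\cup\left\{E\in\tbinom{[n]}{r}:\;v\in E\text{ and $E$ meets every edge of }\cS\right\}.
\end{equation}
So the problem is to understand $\cS$. We write \whp\ for ``with probability tending to 1 as $n\to\infty$'', and $f\ll g$ for $f=o(g)$. Logarithms are natural.

It is shown in \cite{BCFMR} that $\cH$ is \whp\ a star if $r\ll n^{1/3}$, and is a star with limiting probability $1/(1+c^3)$ if $r\sim cn^{1/3}$. The other outcomes for $r\sim cn^{1/3}$ were studied by Patk\'os \cite{P} and by Bennett, Frieze, Newman and Pegden \cite{BFNP}. The work closest to ours is the following theorem of Bohman, Frieze, Martin, Ruszink\'o and Smyth.

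\begin{theorem}\label{old}{\rm\cite{BFMRS}}
Let $n^{1/3}\ll r\ll n^{5/12}$. Then \whp\ $\cS$ is simple, its edges are among the first $|\cS|+4$ chosen, and $|\cH|\sim(r^2/n)^{|\cS|}\binom{n-1}{r-1}$. For fixed $c>0$,
$$\Pr(|\cS|>cr/n^{1/3})\to e^{-c^3/6}.$$
\end{theorem}

The proof of Theorem \ref{old} depends on the early edges forming a simple hypergraph, which fails with positive probability at $r=\Theta(n^{5/12})$. Its authors left open both this threshold and the range above it, where they doubted that a precise description was possible. For $r\gg(n\log n)^{1/2}$ there are upper and lower bounds on $|\cH|$ in \cite{BFNP}, though these are far apart. We know of no earlier description of $\cH$ for any $r=\Omega(n^{5/12})$.

To state our result, put
$$\lambda=\frac{r^2}{n},\qquad q=1-e^{-\lambda},\qquad \delta=\log\frac1q,\qquad w_d=\frac rn\,q^{-d}\quad(d\geq0).$$
Two random $r$-sets meet with probability about $q$. A set that contains a vertex of degree $d$ meets $d$ edges at no further cost, so one expects such a vertex to lie in the next edge with probability about $w_d$. Accordingly, let $\xi_0,\xi_1,\ldots$ be independent exponential variables of mean 1 and define
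$$\zeta=\sum_{j\geq0}\frac{\xi_j}{w_j},\qquad G(t)=\Pr(\zeta\leq t).$$
Thus $\zeta$ is the explosion time of a pure birth process with rates $w_d$. We show that $|\cS|$ behaves like the first of $n$ independent explosion times.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{range}
n^{2/5}\leq r\leq\big(n(\log\log n-3\log\log\log n)\big)^{1/2}.
\end{equation}
Then
\begin{enumerate}
\item \whp\ $|\cS|=o(r)$, the edges of $\cS$ are among the first $|\cS|+\lceil\log^2n\rceil$ chosen, and no two of them share more than $\log n$ vertices;
\item $\displaystyle\sup_{t\geq0}\left|\Pr(|\cS|>t)-e^{-nG(t)}\right|\to0$;
\item \whp\ $\displaystyle|\cH|=q^{(1+O(\log^{-6}n))|\cS|}\binom{n-1}{r-1}$.
\end{enumerate}
\end{theorem}

The lower bound in \eqref{range} is only a convenience, as it lies inside the range of Theorem \ref{old}. The law in part 2 can be made explicit. Let
$$\alpha_d=\frac12-\frac1{d(d+1)},\qquad T_d=\frac{n^{1-1/d}}{r}\brac{\frac{r^2}{n}}^{(d-1)/2},\qquad
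m=\max_{d\geq1}\brac{\frac{d!}{n\,w_0w_1\cdots w_{d-1}}}^{1/d}.$$
So $\alpha_2,\alpha_3,\alpha_4,\alpha_5,\ldots$ are $\frac13,\frac5{12},\frac9{20},\frac7{15},\ldots$, while $T_3=r/n^{1/3}$ and $T_4=r^2/n^{3/4}$.

\begin{theorem}\label{laws}
Assume \eqref{range}, and fix an integer $d\geq3$ and reals $b,c>0$.
\begin{description}
\item[(a)] If $n^{\alpha_{d-1}}\ll r\ll n^{\alpha_d}$ then $\Pr(|\cS|>cT_d)\to e^{-c^d/d!}$. Moreover, \whp\ all vertices other than $v$ have degree less than $d$ when the last edge of $\cS$ is chosen.
\item[(b)] If $r\sim bn^{\alpha_d}$ then
$$\Pr(|\cS|>cT_d)\to\exp\left\{-\int_0^c\frac{z^{d-1}}{(d-1)!}\brac{1-e^{-(c-z)/b^{d+1}}}dz\right\}.$$
\item[(c)] If $r\geq n^{1/2-o(1)}$ then \whp\ $|\cS|\sim m$ and $|\cH|=e^{-(1+o(1))\delta m}\binom{n-1}{r-1}$. If $\delta\ll\log^{1/3}n$, and in particular if $r=\Omega(n^{1/2})$, then
$$m\sim\frac{n}{er}\brac{\frac{2\log n}{q\delta}}^{1/2}\exp\left\{-\sqrt{2\delta\log n}\right\}.$$
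\end{description}
\end{theorem}

As in \cite{BFMRS}, we follow the process until one vertex takes a decisive lead, and then rule out further edges that avoid it. Our estimates need no simplicity: they use only that most vertices of each early edge have degree one. Comparing a reinforced process with independent birth processes is an idea from urn models, going back to Rubin's construction in \cite{D}. Oliveira and Spencer \cite{OS} used it to exhibit an infinite sequence of transitions in super-linear preferential attachment, and Theorem \ref{laws} is analogous to their result. In our setting there is no exact embedding, so the comparison has to be proved. Up to scaling, $\zeta$ is the exponential functional of a Poisson process studied in \cite{BBY}. We derive the facts about it that we need.

Section \ref{next} estimates the distribution of the next edge. Section \ref{first} finds the time at which a vertex first reaches a suitable degree $K$, and Section \ref{lead} shows that this vertex then leaves all others behind. Section \ref{finish} completes the proof of Theorem \ref{main}. Calculations with $G$, including the proof of Theorem \ref{laws}, are collected in Section \ref{birth}.

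\section{Proof of Theorem \ref{main}}

\subsection{Parameters}
From now on \eqref{range} holds and $n$ is large. Write $L=\log n$ and $x=w_0=r/n$. From \eqref{range} and the inequalities $\min\{\lambda,1\}/2\leq q\leq\lambda$ and $\lambda/q\leq1+\lambda$ we get
\begin{gather}
\lambda\leq\log L,\qquad \frac{(\log L)^3}{L}\leq1-q\leq\delta\leq\frac L5+o(1),\label{basic}\\
\max\{x,1/r\}\leq w_1\leq2n^{-2/5},\qquad rw_1\leq1+\lambda.\label{w1}
\end{gather}
Define $T$ by $nG(T)=L$, and let
$$T'=(1+L^{-2})T,\qquad R=\lceil T^{2/3}\rceil,\qquad \e=L^{-4},\qquad\eta=L^{-7}.$$
Three degrees will be important:
$$J=\min\{d:\;w_d\geq T^{-1}L^{-8}\},\qquad K=\min\{d:\;w_d\geq T^{-1/2}\},\qquad M=\lceil L^2\rceil.$$
Finally let $\zeta_d=\sum_{j<d}\xi_j/w_j$ and $G_d(t)=\Pr(\zeta_d\leq t)$. The following is proved in Section \ref{birth}.

\begin{proposition}\label{est}\
\begin{description}
\item[(a)] $n^{1/15}/2\leq m\leq T=O(Lm)$ and $Tw_1=L^{-\omega(1)}$. Hence $T/r$ and $Tx$ are $L^{-\omega(1)}$. Also $1\leq J\leq K<M$.
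\item[(b)] Uniformly for $t\leq T'$ we have $nG_K(t)=O(L)$, $nG_K'(t)=O(L^3/T)$ and $nG_K(t)=nG(t)+o(1)$.
\item[(c)] $nG_J(T')\leq n^{o(1)}$.
\end{description}
\end{proposition}

It is convenient to let $E_{t+1}$ be uniform among {\em all} $r$-sets meeting $E_1,\ldots,E_t$, and to regard $\cH_t$ as a list. Deleting repetitions recovers the original process. We will see that \whp\ there is no repetition in the period in which we count steps. We write $\deg_t$ for degree in $\cH_t$.

\subsection{The next edge}\label{next}
For a family $\cF$ of sets, let $\PP_\cF$ be the law of a uniformly random $r$-set $E$, conditioned on meeting every member of $\cF$. Thus $E_{t+1}$ has law $\PP_{\cH_t}$.

\begin{lemma}\label{free}
Let $\cF$ consist of at most $2T$ non-empty sets, and let $Q$ be disjoint from all of them.
\begin{description}
\item[(a)] If $|Q|\leq L$ then $\PP_\cF(Q\subseteq E)=\big(x(1+O(\eta))\big)^{|Q|}$.
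\item[(b)] If $r(1-O(\eta))\leq|Q|\leq r$ then $\PP_\cF(E\cap Q\neq\emptyset)=q(1+O(\eta))$.
\end{description}
\end{lemma}
\proofstart
Let $\nu_k$ count the $k$-subsets of $[n]\setminus Q$ that meet every member of $\cF$. In any such set, all but at most $2T$ vertices can be individually removed without losing this property. Counting nested pairs gives
$$(k-2T)\nu_k\leq(n-|Q|-k+1)\nu_{k-1}\leq k\nu_k.$$
So $\nu_{k-1}\leq x_+\nu_k$ for $k\leq r$, and $\nu_{k-1}\geq x_-\nu_k$ for $r-L\leq k\leq r$, where
$$x_+=\frac r{n-2r},\qquad x_-=\frac{r-L-2T}{n}.$$
Both are $x(1+O(\eta))$. Put $\Sigma=\sum_{j\geq1}\binom{|Q|}{j}\nu_{r-j}/\nu_r$, so that
$$\PP_\cF(Q\subseteq E)=\frac{\nu_{r-|Q|}/\nu_r}{1+\Sigma},\qquad \PP_\cF(E\cap Q\neq\emptyset)=\frac{\Sigma}{1+\Sigma},\qquad\Sigma\leq e^{x_+|Q|}-1.$$
In case (a) we have $\Sigma=O(Lx)=O(\eta)$, and the result follows.

In case (b) let $k=\lfloor L\rfloor$ and $\mu=(|Q|-L)x_-=\lambda(1-O(\eta))$. Since $\mu\leq\log L$,
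$$\Sigma\geq\sum_{j=1}^k\frac{\mu^j}{j!}\geq\brac{1-\frac{\mu^k}{k!}}(e^\mu-1)\geq(1-\eta)(e^\mu-1).$$
Thus $\Sigma/(1+\Sigma)$ lies between $(1-\eta)(1-e^{-\mu})$ and $1-e^{-x_+r}$. By concavity, $1-e^{-a\lambda}$ lies between $q$ and $aq$ for every $a>0$. This proves (b).
\proofend

We call a family $\cF$
\begin{itemize}
\item {\bf sparse} if it has at most $2T$ members, each of size $r$ or $r-1$, and any two members share at most $L$ vertices;
\item {\bf light} if it is sparse, all degrees are less than $K$, and at most $T^{1/4}$ vertices have degree at least $J$;
\item {\bf tame at $u$} if it is sparse and $r$-uniform, $\deg(u)\leq M$, and deleting $u$ from all members leaves a light family.
\end{itemize}
The first two properties pass to subfamilies. A sparse list has no repetitions, and a light $r$-uniform family is tame at every vertex. In a light family every vertex set $Y$ satisfies
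\begin{equation}\label{weight}
\sum_{u\in Y}w_{\deg(u)}\leq\frac{|Y|}{TL^8}+T^{-1/4}.
\end{equation}

\begin{lemma}\label{useful}
In the following, degrees are taken in $\cF$.
\begin{description}
\item[(a)] If $\cF$ is sparse and $X$ is a set of at most $L$ vertices, each of degree at most $M$, then
$$\PP_\cF(X\subseteq E)\leq\prod_{u\in X}(1+\e)w_{\deg(u)}.$$
\item[(b)] If $\cF$ is light, $A\in\cF$ and $\cF'\subseteq\cF\setminus\{A\}$, then $\PP_{\cF'}(E\cap A\neq\emptyset)=q(1+O(\eta))$.
\item[(c)] If $\cF$ is light then $\PP_\cF(u\in E)\geq(1-\e)w_{\deg(u)}$ for every vertex $u$.
\item[(d)] If $\cF$ is tame at $u$ then $\PP_\cF(u\notin E)\leq 2\,\PP_\cF(u\in E)/w_{\deg(u)}$.
\end{description}
\end{lemma}
\proofstart
Let $\cF$ be sparse, $A\in\cF$ and $\cF'\subseteq\cF\setminus\{A\}$. Let $Q$ be the set of vertices of $A$ that lie in no member of $\cF'$. Then $|A\setminus Q|\leq2TL=O(\eta r)$, so Lemma \ref{free}(b) gives
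\begin{equation}\label{hit}
\PP_{\cF'}(E\cap A\neq\emptyset)\geq\PP_{\cF'}(E\cap Q\neq\emptyset)=q(1+O(\eta)).
\end{equation}
Given $X$, let $A_1,\ldots,A_k$ be the members of $\cF$ that meet $X$. Let $\cF_0$ consist of the other members and put $\cF_i=\cF_0\cup\{A_1,\ldots,A_i\}$. A set containing $X$ meets every $A_i$, and so
\begin{equation}\label{identity}
\PP_\cF(X\subseteq E)=\frac{\PP_{\cF_0}(X\subseteq E)}{\prod_{i=1}^k\PP_{\cF_{i-1}}(E\cap A_i\neq\emptyset)}.
\end{equation}
Apply Lemma \ref{free}(a) to the numerator and \eqref{hit} to the denominator. As $k\leq\sum_{u\in X}\deg(u)$ and $M\eta=o(\e)$, we obtain (a).

For (b), each $u\in A\setminus Q$ has smaller degree in $\cF'$ than in $\cF$. Applying (a) to $\cF'$ and then using \eqref{weight},
$$\PP_{\cF'}(E\cap(A\setminus Q)\neq\emptyset)\leq2q\sum_{u\in A\setminus Q}w_{\deg(u)}=O(q\eta).$$
With \eqref{hit} this proves (b). Substituting (b) in \eqref{identity} with $X=\{u\}$ gives (c).

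For (d), take $X=\{u\}$ again. Then
$$\frac{\PP_\cF(u\notin E)}{\PP_\cF(u\in E)}\leq\frac{\PP_{\cF_0}(E\text{ meets }A_i\setminus\{u\}\text{ for all }i)}{\PP_{\cF_0}(u\in E)}=\frac{\big(q(1+O(\eta))\big)^{\deg(u)}}{x(1+O(\eta))}\leq\frac2{w_{\deg(u)}},$$
where we applied (b) to the light family obtained by deleting $u$.
\proofend

\begin{lemma}\label{sparse}
If $t+1\leq2T$ and $\cH_t$ is tame at some vertex $u_0$, then $\cH_{t+1}$ is sparse with conditional probability at least $1-n^{-2}$.
\end{lemma}
\proofstart
At most $2TL$ vertices of an edge $E_i$ have degree greater than one. So \eqref{w1} and \eqref{weight} give $\sum_{u\in E_i\setminus\{u_0\}}w_{\deg_t(u)}\leq2+\lambda$. If $|E_{t+1}\cap E_i|>L$ then $E_{t+1}$ contains $k=\lfloor L\rfloor$ vertices of $E_i\setminus\{u_0\}$. By Lemma \ref{useful}(a) this has probability at most $(4+2\lambda)^k/k!=n^{-\omega(1)}$. Now sum over $i$.
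\proofend

\subsection{The first vertex of degree $K$}\label{first}
For $a>0$, the {\bf $a$-chain} is the Markov chain on $\{0,\ldots,K\}$ that starts at 0, moves from $d<K$ to $d+1$ with probability $1-e^{-aw_d}$, and otherwise stays where it is. We write $\PP_+$ and $\PP_-$ for its law when $a=1+2\e$ and $a=1-2\e$ respectively. Its hitting time $\theta_d$ of $d$ is distributed as $\sum_{j<d}\lceil\xi_j/(aw_j)\rceil$, so
$$G_d(a(t-d))\leq\PP_\pm(\theta_d\leq t)\leq G_d(at).$$
Proposition \ref{est} now shows that, uniformly for $t\leq T+R$,
\begin{eqnarray}
n\PP_\pm(\theta_K\leq t)&=&nG(t)+o(1)\;=\;O(L),\label{c1}\\
n\PP_\pm(t-2R\leq\theta_K\leq t)&=&O(L^3R/T),\label{c2}\\
n\PP_\pm(\theta_J\leq t)&\leq&n^{o(1)}.\label{c3}
\end{eqnarray}

Let $\sigma$ be the first $t$ such that $\cH_t$ is not light or $t=\lfloor T\rfloor$. For each vertex $u$ put $Z_t(u)=\deg_t(u)$ for $t\leq\sigma$. After time $\sigma$, let the $Z(u)$ continue as independent $(1+2\e)$-chains, using randomness independent of the hypergraph process. Let $\theta_d(u)$ be the time at which $Z(u)$ reaches $d$. This extension lets us compute moments without conditioning on lightness.

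\begin{lemma}\label{compare}
Fix $k$, and let $u_1,\ldots,u_k$ be distinct. The probability that $(Z(u_1),\ldots,Z(u_k))$ follows a given finite trajectory is
\begin{description}
\item[(a)] at most $1+o(1)$ times its probability for $k$ independent $(1-2\e)$-chains;
\item[(b)] at least $1-o(1)$ times its probability for $k$ independent $(1+2\e)$-chains, provided that no two coordinates ever move at the same step.
\end{description}
The error terms are uniform in the vertices and the trajectory.
\end{lemma}
\proofstart
Condition on the entire past at some step. Let $p_i=w_d$ if $Z(u_i)$ is at $d<K$, and $p_i=0$ if it is at $K$. Then $p=\sum_ip_i\leq kT^{-1/2}=o(\e)$. We claim that
\begin{itemize}
\item no coordinate moves with probability between $e^{-(1+2\e)p}$ and $e^{-(1-2\e)p}$;
\item the coordinates in a given non-empty set $I$ all move with probability at most $\prod_{i\in I}(1+2\e)p_i$;
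\item coordinate $i$ alone moves with probability at least $(1-2\e)p_i$.
\end{itemize}
Before $\sigma$ these follow from Lemma \ref{useful}(a),(c) and the Bonferroni inequalities. From $\sigma$ onwards they follow from the definition. By averaging, they remain true when we condition only on the past of the $k$ coordinates.

Multiply these bounds along the trajectory. A step with no move loses nothing in either comparison. Every other step loses a factor $1+O(\e)$. There are at most $kK$ such steps, and $K\e=o(1)$.
\proofend

Let $\tau=\min_u\theta_K(u)$. Let $\cG$ be the event that $\cH_\sigma$ is sparse and has a vertex of degree $K$. On $\cG$ we have $\sigma=\tau\leq T$.

\begin{claim}\label{cl1}
Uniformly for $0\leq t\leq T$ we have $\Pr(\tau>t)=e^{-nG(t)}+o(1)$. Furthermore, $\cG$ holds \whp.
\end{claim}
\proofstart
We first show that simultaneous moves are negligible. Delaying the first move of a $(1+2\e)$-chain by $j\leq R$ steps multiplies the probability of a trajectory by $e^{-(1+2\e)xj}\geq1/2$. Hence for $1\leq i\leq K$ and any $s$,
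$$\frac R2\,\PP_+(\theta_i=s,\ \theta_K\leq T)\leq\sum_{j=1}^R\PP_+(\theta_i=s+j,\ \theta_K\leq T+R)=O(L/n),$$
by \eqref{c1}. Now take $k$ independent such chains, with $k$ fixed. Condition on all but one of them and sum over the pairs of moves that might coincide. The probability that they all reach $K$ by time $T$, with two of them moving at some common step, is $O\big(K^2(L/n)^k/R\big)=o(n^{-k})$.

Let $N_t=|\{u:\;\theta_K(u)\leq t\}|$, and suppose that $t\leq T$ and $nG(t)\to\mu<\infty$ along some sequence of $n$. By Lemma \ref{compare}, \eqref{c1} and the preceding paragraph, the $k$th factorial moment of $N_t$ tends to $\mu^k$ for every $k$. So $N_t$ is asymptotically Poisson with mean $\mu$, and $\Pr(\tau>t)\to e^{-\mu}$. If instead $nG(t)\to\infty$, comparison with the earlier time at which $nG$ equals a large constant gives $\Pr(\tau>t)\to0$. Passing to subsequences proves the first assertion. In particular $\tau\leq\lfloor T\rfloor$ \whp.

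By Lemma \ref{sparse}, $\cH_\sigma$ is \whp\ sparse. By Lemma \ref{compare}(a) and \eqref{c3},
\begin{equation}\label{heavy}
\Ex\,|\{u:\;\theta_J(u)\leq T+R\}|\leq n^{o(1)}=o(T^{1/4}).
\end{equation}
So \whp\ $\cH_\sigma$ has at most $T^{1/4}$ vertices of degree at least $J$. Suppose that these three likely events occur. If $\cH_\sigma$ had no vertex of degree $K$ it would be light, giving $\lfloor T\rfloor=\sigma<\tau$, a contradiction. So $\cG$ holds.
\proofend

\subsection{From degree $K$ to degree $M$}\label{lead}
On $\cG$, let $v$ be the least vertex of degree $K$ in $\cH_\sigma$. We will see at the end that \whp\ it is the vertex $v$ of Theorem \ref{main}. Let $\rho$ be the first $t\geq\sigma$ such that $\cH_t$ is not tame at $v$, or $\deg_t(v)=M$, or $t=\sigma+R$.

\begin{claim}\label{cl2}
With high probability $\cG$ holds, $\tau\leq\rho\leq\tau+R$, $\cH_\rho$ is tame at $v$, and $\deg_\rho(v)=M$.
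\end{claim}
\proofstart
For $j\leq K$ let $Y_j$ count the vertices $u\neq v$ with $\deg_\rho(u)\geq j$, and set $Y_j=0$ if $\cG$ fails.

For $\sigma\leq t<\rho$, a vertex $u\neq v$ has some degree $d<K$. By Lemma \ref{useful}(a) it lies in $E_{t+1}$ with probability at most $(1+\e)w_d\leq1-e^{-(1+2\e)w_d}$. Both $\deg(u)$ and $Z(u)$ increase in unit steps, and they agree at time $\sigma$. We can couple them so that, whenever they are equal and $\deg(u)$ moves before time $\rho$, $Z(u)$ moves too. Thus, given the history up to $\sigma$, the variable $\deg_\rho(u)$ is stochastically dominated by $Z_{\sigma+R}(u)$.

It follows from \eqref{heavy} that $\Ex Y_J=o(T^{1/4})$. It also follows that, for $t\leq T$, the expectation $\Ex(Y_j1_{\tau\leq t})$ is at most the expected number of ordered pairs of distinct vertices $(u',u)$ with
$$\theta_K(u')\leq t,\qquad\theta_j(u)\leq\theta_K(u')+R,\qquad\theta_K(u)\geq\theta_K(u').$$
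So Lemma \ref{compare}(a) with $k=2$ gives
\begin{equation}\label{pairs}
\Ex(Y_j1_{\tau\leq t})\leq(1+o(1))\;n\PP_-(\theta_K\leq t)\;\max_{s\leq t}\;n\PP_-(\theta_j\leq s+R,\ \theta_K\geq s).
\end{equation}
Taking $j=K$ and $t=T$, and using \eqref{c1} and \eqref{c2}, we find $\Ex Y_K=O(L^4R/T)=o(1)$. By Lemma \ref{sparse}, $\cH_\rho$ is \whp\ sparse. Altogether, $\cH_\rho$ is \whp\ tame at $v$.

Finally, for $\sigma\leq t<\rho$, Lemma \ref{useful}(d) shows that $v\in E_{t+1}$ with conditional probability at least $w_K/(2+w_K)\geq T^{-1/2}/3$. The probability that $\rho=\sigma+R$ and $\deg_\rho(v)<M$ is therefore at most $\Pr({\rm Bin}(R,T^{-1/2}/3)<M)$. This is $o(1)$, since $RT^{-1/2}\geq T^{1/6}\gg M$.
\proofend

\subsection{Finishing the proof}\label{finish}
Condition on a history up to time $\rho$ that satisfies Claim \ref{cl2}. Let $\cS_0$ be the light family formed by the $s=\rho-M\leq2T$ edges avoiding $v$, and let $U$ be their union. Then $|U|\leq2Tr=o(n)$. Consider the following families of $r$-sets:
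\begin{itemize}
\item $\Omega$ consists of those that contain $v$ and meet every edge of $\cS_0$;
\item $\cB$ consists of those outside $\cS_0$ that avoid $v$ and meet every edge of $\cH_\rho$;
\item for $F\in\cB$, $\Omega_F$ consists of the members of $\Omega$ disjoint from $F$.
\end{itemize}
By \eqref{basic} we have $w_M\geq e^{\delta L^2}/n\geq n$, so Lemma \ref{useful}(d) gives
\begin{equation}\label{few}
|\cB|\leq2|\Omega|/n.
\end{equation}
Also, if $E$ is uniform in $\Omega$ and $u\neq v$, then by Lemma \ref{useful}(a),(c),
\begin{equation}\label{marg}
\Pr(u\in E)=\frac{\PP_{\cS_0}(\{u,v\}\subseteq E)}{\PP_{\cS_0}(v\in E)}\leq2w_{\deg_{\cS_0}(u)}.
\end{equation}

The rest of the process can be run by putting the unused $r$-sets in uniformly random order and accepting each one that meets all current edges. Suppose that a further set avoiding $v$ is accepted, and let $F\in\cB$ be the first. The members of $\Omega_F$ are unused at time $\rho$, because $F$ meets every edge of $\cH_\rho$. Any of them that preceded $F$ would have been accepted and would have blocked $F$. So $F$ precedes all of $\Omega_F$, and therefore
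\begin{equation}\label{order}
\Pr(\text{a further edge avoids }v)\leq\sum_{F\in\cB}\frac1{1+|\Omega_F|}.
\end{equation}
We split this sum according to the size of $F\cap U$.

\medskip\noindent{\bf Case 1: $|F\cap U|\leq TL^2$.}
By \eqref{weight} and \eqref{marg}, at least half of the members of $\Omega$ avoid $F\cap U$. Let $E$ be uniform in $\Omega$ and condition on $E\cap U$. The remainder of $E\setminus\{v\}$ is a uniform subset of $[n]\setminus(U\cup\{v\})$, of a given size less than $r$. It avoids $F$ with probability at least
$$\brac{1-\frac r{n-1-|U|-r}}^r\geq e^{-2\lambda}\geq L^{-2}.$$
So $|\Omega_F|\geq|\Omega|/(2L^2)$. By \eqref{few}, these $F$ contribute at most $4L^2/n$ to \eqref{order}.

\medskip\noindent{\bf Case 2: $|F\cap U|>TL^2$.}
With $k=\lceil TL^2\rceil$, the number of such $F$ is at most
$$\binom{|U|}{k}x^k\binom nr\leq\brac{\frac{2eT\lambda}{k}}^k\binom nr\leq e^{-TL^2}\binom nr.$$
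Here a crude bound on $|\Omega_F|$, of the kind used in \cite{BFNP}, is enough. Since $F\notin\cS_0$, we can form a set $W$ from $v$ and one vertex of $A\setminus F$ for each $A\in\cS_0$. Counting the $r$-sets that contain $W$ and avoid $F$,
$$|\Omega_F|\geq\binom{n-r-|W|}{r-|W|}\geq n^{-|W|}\binom{n-r}{r}\geq n^{-2T-2}\binom nr.$$
These $F$ contribute at most $n^{2T+2}e^{-TL^2}=o(1)$ to \eqref{order}.
\medskip

Hence \whp\ no further edge avoids $v$, and $\cH=\cS_0\cup\Omega$. Since $s=o(r)$, we have $|\Omega|\geq n-r$. By \eqref{marg}, a vertex other than $v$ lies in at most $s+2T^{-1/2}|\Omega|<|\Omega|$ edges. So $v$ is the unique vertex of maximum degree, and $\cS=\cS_0$. As $\cS_0$ is sparse and $\rho=s+M$, part 1 of the theorem follows.

For part 2, Claim \ref{cl2} shows that \whp\ $|\cS|$ is within $R$ of $\tau$. For $t\leq T$, Lemma \ref{compare}(a) and \eqref{c2} give $\Pr(|\tau-t|\leq R)=o(1)$. So Claim \ref{cl1} yields $\Pr(|\cS|>t)=e^{-nG(t)}+o(1)$, uniformly for $t\leq T$. For $t>T$ both $\Pr(|\cS|>t)$ and $e^{-nG(t)}$ are $o(1)$ by monotonicity.

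For part 3, impose the conditions of meeting the edges of $\cS$ one at a time, and then the condition $v\in E$. Lemmas \ref{useful}(b) and \ref{free}(a) give
$$|\Omega|=\binom nr\big(q(1+O(\eta))\big)^sx(1+O(\eta))=\binom{n-1}{r-1}q^se^{O(\eta(s+1))}.$$
Now $|\cH|=|\Omega|+s=|\Omega|e^{O(\eta s)}$ and $\eta/\delta\leq L^{-6}$. This proves part 3 when $s\geq1$, and the case $s=0$ is trivial.
\proofend

\section{Birth process estimates}\label{birth}
\subsection{Proof of Proposition \ref{est}}
We use the formulas
\begin{equation}\label{simplex}
G_d(t)=w_0\cdots w_{d-1}\int_{\substack{s_j\geq0\\ \sum s_j\leq t}}e^{-\sum w_js_j}\,ds_0\cdots ds_{d-1},\qquad
\Ex(\zeta-\zeta_d)=\frac1{w_d(1-q)}.
\end{equation}
Rescaling the integral shows that
\begin{equation}\label{scale}
G_d(at)\leq a^dG_d(t)\quad(a\geq1),\qquad\text{and hence}\qquad G_d'(t)\leq dG_d(t)/t.
\end{equation}

\noindent{\bf (a)} Let $m_d=(d!/(nw_0\cdots w_{d-1}))^{1/d}$, so that
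\begin{equation}\label{md}
\log(xm_d)=\frac{\log d!}{d}-\frac Ld-\frac{\delta(d-1)}2.
\end{equation}
Choose $D$ with $m=m_D$. By \eqref{w1}, $m\geq m_3=(6/n)^{1/3}/w_1\geq n^{1/15}/2$. As $m_1=1/r$, we have $D\geq2$. The inequalities $m_{D-1}\leq m_D$ and $m_{D+1}\leq m_D$ give
\begin{equation}\label{crit}
w_{D-1}m\leq D,\qquad w_Dm\geq D+1.
\end{equation}
The first of these implies $\delta(D-1)\leq L+\log D$, so $D=O(L^2)$ by \eqref{basic}. Since $L/D+\delta D/2\geq\sqrt{2\delta L}$, equations \eqref{md} and \eqref{basic} yield
\begin{equation}\label{small}
mw_1\leq D\exp\left\{\tfrac32\delta-\sqrt{2\delta L}\right\}\leq D\exp\left\{-0.7\sqrt{\delta L}\right\}=L^{-\omega(1)}.
\end{equation}
The second inequality of \eqref{crit} now gives $\delta D\geq\log(1/(xm))\to\infty$. Therefore
$$\frac1{1-q}\leq1+\frac1\delta=1+o(D).$$

In \eqref{simplex} with $d=D$, the simplex has volume $t^D/D!$ and each coordinate has mean $t/(D+1)$. Also $\sum_{j<D}w_j\leq D/(m(1-q))$ by \eqref{crit}. Using Jensen's inequality for the lower bound, we obtain for fixed $a>0$
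\begin{equation}\label{two}
a^De^{-a(1+o(D))}\leq nG_D(am)\leq a^D,\qquad\Ex(\zeta-\zeta_D)\leq\brac{\frac1D+o(1)}m.
\end{equation}
In particular $nG(m)\leq1$, so $m\leq T$. Taking $a=2$ and applying Markov's inequality to $\zeta-\zeta_D$ gives $nG(4m)\geq e^{-2}/2>1/15$. For $0\leq h\leq1/x$ we have
$$G(4m)\leq4mx\Pr(\zeta-\zeta_1\leq4m),\qquad G(4m+h)\geq\frac{xh}2\Pr(\zeta-\zeta_1\leq4m).$$
With $h=120Lm$ these give $nG(4m+h)\geq L$, so $T=O(Lm)$. Then \eqref{small} and \eqref{w1} give the bounds on $Tw_1$, $T/r$ and $Tx$, and so $J\geq1$. Clearly $J\leq K$. Finally $w_d\geq1$ for $d\geq L/\delta$, so $K\leq L/\delta+1<L^2$.

\medskip\noindent{\bf (b)} By \eqref{simplex}, \eqref{basic} and Markov's inequality, $\Pr(\zeta-\zeta_K>R)\leq LT^{-1/6}$. Thus
\begin{equation}\label{sandwich}
(1-LT^{-1/6})\,G_K(t-R)\leq G(t)\leq G_K(t).
\end{equation}
Taking $t=T$ gives $nG_K(T-R)\leq2L$. Since $K<L^2$, it follows from \eqref{scale} that
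\begin{equation}\label{far}
nG_K\big((1+2L^{-2})T\big)=O(L),\qquad nG_K'(T')=O(L^3/T).
\end{equation}
The function
$$e^{xt}G_K'(t)=x\,\Ex\brac{e^{x(\zeta_K-\zeta_1)}1_{\zeta_K-\zeta_1\leq t}}$$
is non-decreasing, and $xT'=o(1)$. So $nG_K'(t)=O(L^3/T)$ for all $t\leq T'$. For such $t$, \eqref{sandwich} now gives $n(G_K(t)-G(t))=O(L^3R/T+L^2T^{-1/6})=o(1)$.

\medskip\noindent{\bf (c)} Let $h=T/L^2$ and $\ell=\lceil12(\log L)/\delta\rceil$. By \eqref{basic}, $\ell\log L=o(L)$. For $j\geq J$ we have $w_jh\geq L^{-10}$, and so $\Pr(\xi_j/w_j\leq h/(2\ell))\geq L^{-11}$. Moreover $w_{J+\ell}\geq L^4/T$, so $\Ex(\zeta-\zeta_{J+\ell})\leq h/L$. Hence
$$\Pr(\zeta-\zeta_J\leq h)\geq\tfrac12L^{-11\ell}=n^{-o(1)}.$$
By independence and \eqref{far},
$$nG_J(T')\Pr(\zeta-\zeta_J\leq h)\leq nG(T'+h)=O(L),$$
which proves (c).
\proofend

\subsection{Proof of Theorem \ref{laws}}
{\bf (a) and (b)} Here $q\sim\lambda\to0$, and direct substitution gives
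$$nw_0\cdots w_{d-1}T_d^d\to1,\qquad w_{d-1}T_d\sim\brac{\frac{n^{\alpha_{d-1}}}r}^{d-1}\to0,\qquad w_dT_d\sim\brac{\frac{n^{\alpha_d}}r}^{d+1}.$$
By the first two relations and the density of a sum of exponentials, $nT_dG_d'(zT_d)\to z^{d-1}/(d-1)!$ uniformly for bounded $z>0$. Therefore
$$nG(cT_d)=\int_0^c\frac{z^{d-1}}{(d-1)!}\Pr\big(\zeta-\zeta_d\leq(c-z)T_d\big)\,dz+o(1).$$
We have $\Ex(\zeta-\zeta_{d+1})=o(1/w_d)$. So $(\zeta-\zeta_d)/T_d$ tends in distribution to 0 in case (a), and to an exponential variable of mean $b^{d+1}$ in case (b). Both limit laws now follow from part 2 of Theorem \ref{main}.

It remains to prove the statement about degrees in (a). Both $nG(cT_d)$ and $nG_d(cT_d)$ tend to $c^d/d!$. By monotonicity, the convergence is uniform for bounded $c$. Since $nG(m)\leq1$, we have $m=O(T_d)$ and so $T=O(LT_d)$. It follows that $R=o(T_d)$ and $w_{d-1}<T^{-1/2}$, whence $d\leq K$.

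Fix $C>0$ and let $t=CT_d$, which is less than $T$ for large $n$. By \eqref{c1} and \eqref{c2}, uniformly for $s\leq t$,
\begin{eqnarray*}
n\PP_-(\theta_d\leq s+R,\ \theta_K\geq s)&=&n\PP_-(\theta_d\leq s+R)-n\PP_-(\theta_K<s)\\
&\leq&nG_d(s+R)-nG(s)+o(1)\;=\;o(1).
\end{eqnarray*}
Also $n\PP_-(\theta_K\leq t)=O(1)$. So \eqref{pairs} and Claim \ref{cl1} give $\Pr(Y_d>0)\leq e^{-C^d/d!}+o(1)$. As $C$ is arbitrary, $Y_d=0$ \whp. This suffices, because \whp\ all of $\cS$ is chosen by time $\rho$.

\medskip\noindent{\bf (c)} Now $\delta=o(L)$. Applying \eqref{md} with $d$ an arbitrarily large constant shows that $\log(xm)\geq-o(L)$. On the other hand $\log(xm)\leq\log D-L/D$ and $D=O(L^2)$. Hence $D\to\infty$. For fixed $0<\gamma<1$, \eqref{two} gives
$$nG((1-\gamma)m)\leq(1-\gamma)^D\to0,\qquad nG((1+2\gamma)m)\geq(1-o(1))(1+\gamma)^De^{-o(D)}\to\infty.$$
The estimates for $|\cS|$ and $|\cH|$ follow from parts 2 and 3 of Theorem \ref{main}.

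Finally, suppose that $\delta\ll L^{1/3}$. Let $B=\sqrt{2\delta L}$ and $d_0=\sqrt{2L/\delta}$, both of which tend to infinity. For $d=d_0e^z\to\infty$, Stirling's formula turns \eqref{md} into
$$\log(xm_d)=\log\frac{d_0}e+\frac\delta2+z-B\cosh z+o(1).$$
For every $z$ we have $z-B\cosh z\leq-B+1/(2B)$. For $d=\lceil d_0\rceil$ we have
$$z-B\cosh z=-B+O(1/d_0+B/d_0^2)=-B+o(1).$$
Since $D\to\infty$, we conclude that $xm\sim(d_0/e)\,q^{-1/2}e^{-B}$, which is the stated formula.
\proofend

\section{Remarks}
Theorems \ref{old} and \ref{main} together describe $\cH$ from $r\gg n^{1/3}$ to the upper limit in \eqref{range}. Where the two overlap, Theorem \ref{old} says more about $|\cH|$ in terms of $|\cS|$, since our part 3 is an estimate on the logarithmic scale. An exact expression follows from \eqref{struct} by inclusion-exclusion, but once $\cS$ is not simple it depends on the intersection pattern of $\cS$ as well as its size.

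The upper limit in \eqref{range} is close to the end of the regime we have analysed. At $r=(n\log\log n)^{1/2}$ we have $\delta\sim1/L$, and \eqref{md} with $d=\lceil L\rceil$ gives $m=\Omega(Ln/r)\gg r$. After $m$ steps the average degree would be at least of order $\log n$, so the early edges would no longer consist mainly of vertices of degree one. We have no reason to think that the domination of a single vertex stops there. It would be interesting to decide whether, for all $n^{1/3}\ll r\ll n$, one vertex \whp\ lies in all but a vanishing proportion of the edges of $\cH$.

\end{document}
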